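\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbf{R}}
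\newcommand{\bI}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Lyapunov Spectra and Index Theory\\ on Manifolds with Ergodic Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an equivariant Atiyah--Patodi--Singer theorem for Dirac operators on complete manifolds whose ends are stationary and ergodic. Cylindrical, periodic, quasi-periodic and random ends are of this type. No spectral gap is assumed, and the operator need not be Fredholm for any exponential weight. The only analytic hypothesis is that the operator on the end is of determinant class. Under this hypothesis we obtain a multiplicative ergodic theorem for the Dirac equation, although that equation has no transfer matrix. It yields a discrete Lyapunov spectrum, which replaces the spectrum of the Dirac operator on a cross-section. Almost surely the $L^2$-kernel is finite-dimensional. If zero is not a Lyapunov exponent, then the $\eta$-integral converges and is the contribution from infinity to the index. The proof applies Oseledets' theorem on a fermionic Fock space.
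\end{abstract}

\section{Introduction}

\subsection*{Contributions from infinity}

An index formula on a complete manifold consists of a local integral and a contribution from infinity. The second term has been identified for several kinds of ends:
\begin{enumerate}\itemsep=0pt
\item[(1)] cylindrical ends, by Atiyah, Patodi and Singer \cite{APS} and, equivariantly, by Donnelly \cite{Donnelly};
\item[(2)] warped products and cusps, see \cite{BBC,HW} and the references there;
\item[(3)] periodic ends, by Mrowka, Ruberman and Saveliev \cite{MRS}, building on the Fredholm theory of Taubes \cite{Taubes}.
\end{enumerate}
For operators that are invertible at infinity on a warped end, Hochs and Wang \cite{HW} write this term as a heat integral. They suggest that the shape of an end determines which measure of spectral asymmetry enters the index theorem.

In this paper we treat ends that are homogeneous only in a statistical sense. Neither separation of variables nor the Fourier--Laplace transform is then available. Fredholm theory also fails, because a random end contains arbitrarily long atypical stretches, and these carry approximate solutions. We show that there is nevertheless a discrete spectrum attached to the end, a finite index, and an index formula.

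\subsection*{Ergodic ends}

Let $X=\bigcup_{j\in\Z}W_j$ be a chain of compact Riemannian cobordisms with Dirac bundles. We suppose that the sequence $(W_j)$ is stationary and ergodic, with uniformly bounded geometry. The topology of $W_j$ may vary with $j$, and no product structure is required anywhere. Let $x\colon X\to\R$ be a coordinate with $W_j=x^{-1}[j,j+1]$. A complete manifold $M$ has an \emph{ergodic end} if it equals $\{x>0\}\subset X$ outside a compact set.

The Dirac operator $D$ on $X$ has an integrated density of states $\cN(\lambda)$, the mean amount of spectrum in $[-\lambda,\lambda]$ per cobordism. It is of \emph{determinant class} if
\begin{equation}\label{eq det}
\int_0^1\cN(\lambda)\,\frac{\dd\lambda}{\lambda}<\infty .
\end{equation}
A spectral gap means that $\cN$ vanishes near zero. Condition \eqref{eq det} already holds if $\cN(\lambda)=O(|\log\lambda|^{-1-\varepsilon})$. If it holds for one member of an analytic family, then it holds outside a set of parameters of Hausdorff dimension zero; see Proposition~\ref{prop generic}.

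\subsection*{Results}

Assume \eqref{eq det}. Our first result, Theorem~\ref{thm met}, provides a nonrandom discrete set $\Lambda\subset\R$, the \emph{Lyapunov spectrum} of $D^+$. Almost surely,
\begin{itemize}\itemsep=0pt
\item for $\lambda\in\Lambda$, the solutions of $D^+u=0$ on $X$ of size $\e^{\lambda x+o(|x|)}$ span a nonzero, finite-dimensional space;
\item for $\delta\notin\Lambda$, the operator $D^+$ has an inverse whose kernel decays exponentially relative to the weight $\e^{\delta x}$, with constants that grow subexponentially along $X$.
\end{itemize}
The second result is the index theorem, Theorem~\ref{thm index}. Almost surely, the $L^2$-kernel of $D$ on $M$ is finite-dimensional. Suppose that $0\notin\Lambda$, and let $g$ belong to a compact group $G$ of symmetries. Then
\begin{equation}\label{eq intro}
\ind_G(D)(g)=\int_{M^g}(1-\chi)\AS_g(D)+\int_0^\infty\Tr\big(g\,c(\dd\chi)D^-\e^{-sD^+D^-}\big)\,\dd s .
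\end{equation}
Here $\chi$ is a cutoff function equal to $1$ near infinity, $\AS_g(D)$ is the Atiyah--Segal--Singer integrand, $c$ is the Clifford action, and the trace is taken on $X$. Convergence of the last integral is part of the theorem. There is a similar formula for every weight $\delta\notin\Lambda$. Its $\eta$-term jumps at the points of $\Lambda$ just as the classical $\eta$-invariant jumps at eigenvalues.

In Example~\ref{ex flux} the formula applies although no exponential weight makes $D^+$ Fredholm. Example~\ref{ex K3} shows that \eqref{eq det} cannot simply be dropped: for a random connected sum of $K3$ surfaces of both orientations, no stationary contribution from infinity exists.

The main obstacle is that the Cauchy problem for $D^+$ is ill-posed. Its growth rates can be unbounded in both directions, and a cobordism defines only a linear relation between Cauchy data. So there is no cocycle of bounded operators on Cauchy data to which Oseledets' theorem could be applied. We pass to the fermionic Fock space, where each relation becomes a Hilbert--Schmidt operator. Three facts then give the result.
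\begin{enumerate}\itemsep=0pt
\item[(1)] Condition \eqref{eq det} makes the top Lyapunov exponent on Fock space finite.
\item[(2)] Outside a discrete set of weights, the top Oseledets space has a single charge.
\item[(3)] The Green function of $D^+$ is a two-point function. It decays because the charge is different between the two points.
\end{enumerate}

\section{Preliminaries and results}

Throughout, $p$ is even and $N$ is a closed manifold of dimension $p-1$, possibly disconnected. A Dirac bundle is a $\Z/2$-graded Hermitian Clifford module $S=S^+\oplus S^-$ with a compatible connection. Its Dirac operator is $D=c\circ\nabla$, with restrictions $D^\pm$ to sections of $S^\pm$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms of operators.

\subsection{Ergodic chains}

Fix finitely many compact cobordisms from $N$ to $N$, without closed components. Each of them carries
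\begin{itemize}\itemsep=0pt
\item a smooth function $x$ with values in $[0,1]$, such that $\{x\le\frac14\}$ and $\{x\ge\frac34\}$ are collars $N\times[0,\frac14]$ and $N\times[\frac34,1]$ of the two boundaries, with coordinate $x$;
\item a graded vector bundle $S$, identified on these collars with the pullback of one fixed graded bundle on $N$.
\end{itemize}
A \emph{block} is one of these cobordisms, with a Riemannian metric and a Dirac bundle structure on $S$. Fix a set of blocks that is compact in the $C^\infty$-topology. Let $\Omega$ be the compact metrisable space of sequences $\omega=(W_j)_{j\in\Z}$ in this set whose structures fit together smoothly. Let $\vartheta\colon\Omega\to\Omega$ be the left shift.

Each $\omega$ defines a manifold of bounded geometry $X=X_\omega=\bigcup_jW_j$, with a Dirac operator $D$ and a function $x$ such that $W_j=x^{-1}[j,j+1]$. We write $1_j$ for the indicator function of $W_j$.

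\begin{Definition}
An \emph{ergodic chain} is a $\vartheta$-invariant, ergodic Borel probability measure on $\Omega$. We denote its expectation by $\EE$. The chain is of \emph{determinant class} if
\[
\cN(\lambda):=\EE\Tr\big(1_0\,1_{[-\lambda,\lambda]}(D)\,1_0\big)
\]
satisfies \eqref{eq det}.
\end{Definition}

The name is borrowed from \cite{BFKM}. Examples of ergodic chains are infinite cyclic covers of closed manifolds, quasi-periodic metrics on $N\times\R$, and independent choices of blocks that agree near their boundaries.

\begin{Proposition}\label{prop generic}
Let $D_t$, $t\in[0,1]$, be the Dirac operators of a family of ergodic chains, defined over one ergodic system, with the same underlying manifolds and bundles. Identify their $L^2$-spaces by stationary bundle isomorphisms. Suppose that the coefficients of $D_t$ extend holomorphically to a fixed complex neighbourhood of $[0,1]$, with uniform $C^\infty$-bounds. If $D_0$ is of determinant class, then so is $D_t$ for all $t$ outside a set of Hausdorff dimension zero.
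\end{Proposition}

This is proved in Section~\ref{sec generic}. A product cylinder has $\cN(\lambda)=O(\lambda)$. So the proposition applies to twisted spin Dirac operators along the segment from a product metric and connection on $N\times\R$ to \emph{any} stationary ergodic ones with uniform bounds.

\subsection{The Lyapunov spectrum}

A section $u$ on $X$ has \emph{growth $\delta$} if $\|1_ju\|_{L^2}\le C_\varepsilon\e^{\delta j+\varepsilon|j|}$ for all $\varepsilon>0$ and $j\in\Z$. Let $\cK_\delta$ be the space of solutions of $D^+u=0$ of growth $\delta$.

\begin{Definition}
A \emph{Green operator of rate $\delta$} is a linear map $\cG\colon L^2_c(S^-)\to H^1_{\rm loc}(S^+)$ with the following properties:
\begin{itemize}\itemsep=0pt
\item $D^+\cG h=h$ and $\cG D^+u=u$ for compactly supported $h\in L^2$ and $u\in H^1$;
\item there is a $\gamma>0$ such that for all $\varepsilon>0$ and $j,k\in\Z$,
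\begin{equation}\label{eq green}
\|1_j\,\cG\,1_k\|_{L^2\to L^2}\le C_\varepsilon\,\e^{\varepsilon|k|}\,\e^{\delta(j-k)-\gamma|j-k|}.
\end{equation}
\end{itemize}
\end{Definition}

Because of the factor $\e^{\varepsilon|k|}$, such an operator need not be bounded on $\e^{\delta x}L^2$. But the series $\sum_k\cG1_k$ converges on sections of growth $\delta$ and preserves that class. Cutting off $u$ shows that
\begin{equation}\label{eq left}
\cG D^+u=u\qquad\text{if $u$ and $D^+u$ have growth $\delta$}.
\end{equation}
Hence there is at most one Green operator $\cG_\delta$ of rate $\delta$, and its existence implies $\cK_\delta=0$. It also has every rate in $(\delta-\gamma,\delta+\gamma)$.

\begin{Theorem}[multiplicative ergodic theorem for Dirac operators]\label{thm met}
For an ergodic chain of determinant class, there are a closed discrete set $\Lambda\subset\R$ and an invariant set $\Omega_0\subset\Omega$ of full measure, such that the following holds for all $\omega\in\Omega_0$.
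\begin{enumerate}\itemsep=0pt
\item[$(a)$] For every $\delta\notin\Lambda$ there is a Green operator $\cG_\delta$. It is measurable in $\omega$, and depends only on the component of $\R\setminus\Lambda$ that contains $\delta$.
\item[$(b)$] For every $\lambda\in\Lambda$, the dimension of $\cK_\lambda$ is finite, positive and independent of $\omega$. Every nonzero $u\in\cK_\lambda$ satisfies
\[
\lim_{j\to\pm\infty}\frac1j\log\|1_ju\|_{L^2}=\lambda .
\]
\end{enumerate}
\end{Theorem}

\subsection{An index theorem for manifolds with ergodic ends}

Fix $\omega\in\Omega_0$. Let $M$ be a complete Riemannian manifold with a Dirac bundle, which equals $\{x>0\}\subset X$ outside a compact set. We extend $x$ by zero over that set. Suppose that a compact Lie group $G$ acts on $M$ and $X$, compatibly on the end, preserving the Dirac bundles and the function $x$. Fix $g\in G$. For $\delta\in\R$, set
\[
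K^\pm_\delta:=\big\{u\in\e^{\pm\delta x}L^2(M;S^\pm);\ D^\pm u=0\big\},\qquad
\ind_G^\delta(D)(g):=\tr\big(g|_{K^+_\delta}\big)-\tr\big(g|_{K^-_\delta}\big).
\]
For $\delta=0$ this is the equivariant $L^2$-index.

Let $\chi$ be a smooth function of $x$ that equals $0$ for $x\le1$ and $1$ for large $x$. Let $\AS_g(D)$ be the Atiyah--Segal--Singer integrand on the fixed point set $M^g$, as in \cite[Chapter~6]{BGV}. We write $\Delta^\pm:=D^\mp D^\pm$.

\begin{Definition}
The \emph{$g$-delocalised $\eta$-invariant} of $X$ with weight $\delta\notin\Lambda$ and cutoff $\chi$ is
\begin{equation}\label{eq eta}
\eta^\delta_g(X,\chi):=-2\lim_{t\downarrow0}\Tr\big(g\,c(\dd\chi)\,\cG_\delta\,\e^{-t\Delta^-_X}\big).
\end{equation}
The trace is the integral of a smooth kernel over a compact part of the diagonal.
\end{Definition}

\begin{Theorem}[index theorem on manifolds with ergodic ends]\label{thm index}
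Consider an ergodic chain of determinant class, and let $\omega\in\Omega_0$ and $\delta\notin\Lambda$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The spaces $K^\pm_\delta$ are finite-dimensional, and depend only on the component of $\R\setminus\Lambda$ that contains $\delta$.
\item[$(b)$] The limit \eqref{eq eta} exists, and
\begin{equation}\label{eq index}
\ind^\delta_G(D)(g)=\int_{M^g}(1-\chi)\AS_g(D)-\frac12\eta^\delta_g(X,\chi).
\end{equation}
\item[$(c)$] When $\delta$ increases through $\lambda\in\Lambda$, the number $\eta^\delta_g(X,\chi)$ changes by $-2\tr(g|_{\cK_\lambda})$.
\item[$(d)$] If $0\notin\Lambda$, then
\begin{equation}\label{eq heat}
\eta^0_g(X,\chi)=-2\int_0^\infty\Tr\big(g\,c(\dd\chi)D^-\e^{-s\Delta_X^-}\big)\,\dd s,
\end{equation}
and this improper integral converges at both ends.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Since $K^+_0\subset K^+_\varepsilon$ and $K^-_0\subset K^-_{-\varepsilon}$, the $L^2$-kernel of $D$ on $M$ is finite-dimensional whether or not $0\in\Lambda$. If $0\notin\Lambda$, its elements decay exponentially by (a). If $0\in\Lambda$, the numerical $L^2$-index lies between the weighted indices on the two sides of zero. We do not determine it further in that case.
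\end{Remark}

\subsection{Relations to other results}

For periodic ends, the discrete set of exceptional weights comes from analytic Fredholm theory \cite{Taubes}, and the index formula is due to Mrowka, Ruberman and Saveliev \cite{MRS}. See \cite{Taylor} for families. In these results, even a non-Fredholm operator is assumed to become Fredholm after a small change of weight. The integral \eqref{eq heat} is modelled on the periodic $\eta$-invariant of \cite{MRS} and on the contribution from infinity in \cite[Sections~3.2 and~5]{HW}. Carron \cite{Carron} developed a different non-Fredholm index theory, for operators that are non-parabolic at infinity. Lott \cite{Lott} used Lyapunov exponents of a finite-dimensional cocycle to study the $L^2$-cohomology of hyperbolic $3$-manifolds.

The closest analogue of Theorem~\ref{thm index} concerns disordered chiral chains with finitely many channels. Graf and Shapiro \cite{GS} express their edge index through zero-energy Lyapunov exponents without a spectral gap; see also \cite{MHSP}. There one has transfer matrices, and Oseledets' theorem applies directly. Uniform exponential dichotomies for elliptic equations on cylinders were constructed in \cite{PSS}. The dichotomies found here are in general not uniform.

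Turning spaces of Cauchy data into operators on Fock space is Segal's construction of the free fermion on Riemann surfaces \cite{Segal}, worked out by Tener \cite{Tener}. Second quantised transfer operators also occur in the physics of disordered wires \cite{BF}. The use of convexity and integral slopes in Section~\ref{sec charge} is analogous to Avila's quantisation of acceleration \cite{Avila}. Our input from ergodic theory is the theorem of Gonz\'alez-Tokman and Quas \cite{GTQ}, which extends work of Ruelle \cite{Ruelle}.

\section{Proof of Theorem~\ref{thm met}}

We first replace the Dirac equation by a sequence of linear relations, and these by operators on Fock space. The theorem is then deduced from three propositions about those operators. Constants $C$ without subscripts are independent of $\omega$, $j$ and $n$. Norms on auxiliary spaces are taken for fixed reference metrics, which are products on the collars. They are uniformly equivalent to the geometric norms.

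\subsection{From Dirac operators to linear relations}

\begin{Lemma}\label{lem collar}
There is a $b\in(0,\frac1{16})$ and, for each $\omega$, a first order elliptic operator $D^{\rm c}$ on $N\times\R$ with the following properties. It equals $D^+$ for $|x|\le3b$. It equals an invertible translation-invariant operator for $|x|\ge4b$. And $D^{\rm c}\colon H^1\to L^2$ is invertible, with $\|(D^{\rm c})^{-1}\|\le C$. It can be chosen continuously on each of finitely many closed sets covering $\Omega$.
\end{Lemma}

\begin{proof}
Near $x=0$, write $D^+=\sigma(x)\partial_x+B(x)$, with $B(x)$ tangential. The operator $D^\nu:=\sigma(0)(\partial_x+\nu)+B(0)$ is elliptic and translation-invariant. So it is invertible from $H^1$ to $L^2$ for all real $\nu$ outside a discrete set \cite{LM}. By compactness, finitely many closed sets cover $\Omega$, on each of which one $\nu$ works with a uniform bound.

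Let $0\le\zeta\le1$ be a smooth function of $x$, equal to $1$ for $|x|\le3b$ and to $0$ for $|x|\ge4b$. Put $D^{\rm c}:=D^\nu+\zeta(D^+-D^\nu)$. The first order coefficients of the last term are $O(b)$. Its zeroth order coefficient is bounded, and $\|u\|_{L^2(|x|\le4b)}\le Cb^{1/2}\|u\|_{H^1}$. So this term has norm $O(b^{1/2})$, and we take $b$ small.
\end{proof}

We use the first of these closed sets that contains $\omega$. Let $D^{\rm c}_j$ be the operator for $\vartheta^j\omega$, centred at $x=j$. Let $Y_j$ be $W_j$ with half-infinite cylinders attached on both sides. Let $D_j$ be the operator on $Y_j$ that equals $D_j^{\rm c}$ for $x\le j$, equals $D^+$ on $W_j$, and equals $D^{\rm c}_{j+1}$ for $x\ge j+1$. The operators $D_j\colon H^1(Y_j)\to L^2(Y_j)$ are Fredholm \cite{LM}, and they range over finitely many norm-compact families.

Choose a smooth $\alpha$ with $\alpha=0$ on $(-\infty,-2b]$, $\alpha=1$ on $[-b,\infty)$ and $\alpha'>0$ in between. Set
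\[
\alpha_j:=\alpha(x-j),\qquad\beta_j:=\alpha(j-x),\qquad\chi_j:=\alpha_j\beta_{j+1},
\]
and
\[
H^+:=L^2\big(N\times[-2b,-b];S^-\big),\qquad H^-:=L^2\big(N\times[b,2b];S^-\big),\qquad H:=H^+\oplus H^- .
\]
When a pair $(y,z)\in H\oplus H$ refers to $W_j$, we translate $y$ by $j$ and $z$ by $j+1$. For $h\in L^2_{\rm loc}(X;S^-)$, let $R_j(h)$ be the set of pairs $(y,z)$ for which there is a $v\in H^1(Y_j;S^+)$ with
\begin{equation}\label{eq relation}
D_jv=\chi_jh+y^++z^-,\qquad y^-=c(\dd\beta_j)v,\qquad z^+=c(\dd\alpha_{j+1})v .
\end{equation}
Put $R_j:=R_j(0)$, and let $I:=\{(y,z);\ y\in H^+,\ z\in H^-\}$ be the space of incoming data. We write $P_V$ for the orthogonal projection onto a closed subspace $V$.

\begin{Lemma}\label{lem relation}\quad
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The space $R_j$ is closed and Borel in $\omega$, and $\|P_{R_j}-P_I\|_1\le C$.
\item[$(b)$] We have $R_j(h)=r_j(h)+R_j$, where $r_j(h)\perp R_j$ is linear in $h$ and $\|r_j(h)\|\le C\|\chi_jh\|$.
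\item[$(c)$] If $D^+u=h$ on $X$, then the vectors
\begin{equation}\label{eq data}
u_j:=\big(c(\dd\alpha_j)u,\ c(\dd\beta_j)u\big)\in H
\end{equation}
satisfy $(u_j,u_{j+1})\in R_j(h)$. Conversely, suppose that $(u_j,u_{j+1})\in R_j(h)$ for all $j$ in an interval. Then there is a solution of $D^+u=h$ on the union of these $W_j$, for which the components of \eqref{eq data} supported in that union are the given ones. In both cases,
\begin{equation}\label{eq local}
\|1_ju\|\le C\big(\|\chi_jh\|+\|u_j\|+\|u_{j+1}\|\big).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq apriori}
\|v\|_{H^1(Y_j)}\le C\big(\|D_jv\|+\|c(\dd\beta_j)v\|+\|c(\dd\alpha_{j+1})v\|\big).
\end{equation}
If the right-hand side is zero, then $v$ vanishes on an open subset of each component of $\{j-3b<x<j+1+3b\}$. By unique continuation for Dirac operators \cite[Theorem~8.2]{BW}, it vanishes on that whole region. What remains of $v$ lies in the kernels of $D^{\rm c}_j$ and $D^{\rm c}_{j+1}$, so $v=0$. As $D_j$ is Fredholm, \eqref{eq apriori} follows. The constant is uniform by compactness.

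The same argument shows that an element of $\ker D_j^*$ that is orthogonal to all $y^++z^-$ is zero. So $(v,y^+,z^-)\mapsto D_jv-y^+-z^-$ is onto, with a uniformly bounded right inverse. This and \eqref{eq apriori} imply (b). They also show that $R_j$ is closed, and continuous on each of our compact families.

For $h=0$, the section $v$ in \eqref{eq relation} solves $D^+v=0$ near $W_j$. By \eqref{eq apriori} and interior regularity, every Sobolev norm of $(y^-,z^+)$ is bounded by a multiple of $\|(y,z)\|$. Hence $\|(1-P_I)P_{R_j}\|_1\le C$. The operator $P_I(1-P_{R_j})$ has the same singular values in $(0,1)$, with multiplicities \cite{Halmos}. Its singular value $1$ has multiplicity $\dim(I\cap R_j^\perp)\le\dim\ker D_j^*\le C$. The difference of these two operators is $P_{R_j}-P_I$, which proves (a).

For the first part of (c), take $v=\chi_ju$. For the converse, let $v_j$ be the section in \eqref{eq relation}. It is unique by \eqref{eq apriori}. On the cylinder centred at an interior junction $x=j$, we have
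\[
D^{\rm c}_j(\beta_jv_j)=\alpha_j\beta_jh+u_j^++u_j^-=D^{\rm c}_j(\alpha_jv_{j-1}).
\]
So $v_j=v_{j-1}$ for $|x-j|\le b$, and the sections $v_j|_{W_j}$ fit together. Finally, \eqref{eq apriori} gives \eqref{eq local}.
\end{proof}

\subsection{Transfer operators on Fock space}

Let $\cF$ be the fermionic Fock space of $H=H^+\oplus H^-$. It carries operators $a(y)$, linear in $y\in H$ and of norm $\|y\|$, with
\[
a(y)a(w)+a(w)a(y)=0,\qquad a(y)a(w)^*+a(w)^*a(y)=\langle y,w\rangle .
\]
It has a cyclic unit vector $\mathbf v$, which is killed by $a(y)$ for $y\in H^-$ and by $a(w)^*$ for $w\perp H^-$. We say that $\mathbf v$ is a \emph{vacuum} for $H^-$. The charge $Q$ is the self-adjoint operator with $Q\mathbf v=0$ and $Qa(y)=a(y)(Q+1)$. Its eigenspaces are denoted by $\cF_m$, $m\in\Z$.

We use a classical criterion \cite{PS,SS}. Suppose that a Fock representation has a vacuum for $V$, and that $P_{V'}-P_V$ is Hilbert--Schmidt. Then it has a vacuum for $V'$, which is unique up to a phase.

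\begin{Lemma}\label{lem transfer}
Let $R\subset H\oplus H$ be closed, with $P_R-P_I$ of trace class. Up to a phase, there is a unique operator $T_R$ on $\cF$ with $\|T_R\|_2=1$ and
\begin{equation}\label{eq intertwine}
\begin{aligned}
a(z)T_R&=T_R\,a(y)&&\text{for }(y,z)\in R,\\
a(w')^*T_R&=-T_R\,a(w)^*&&\text{for }(w,w')\in R^\perp .
\end{aligned}
\end{equation}
It shifts the charge by a fixed integer. The line that it spans depends continuously on $P_R$ in the Hilbert--Schmidt norm. For all $\delta\in\R$,
\begin{equation}\label{eq tilt}
\big\|\e^{-\delta Q}T_R\big\|_2^2\le\exp\big(\e^{2|\delta|}\|P_R-P_I\|_2^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
For a Hilbert--Schmidt operator $T$ of parity $|T|$, set
\[
\tilde a(y,z)T:=a(z)T+(-1)^{|T|}Ta(y).
\]
Then $\tilde a(w,w')^*T=a(w')^*T-(-1)^{|T|}Ta(w)^*$. These operators satisfy the anticommutation relations over $H\oplus H$. The projection onto $\mathbf v$ is a cyclic vacuum for $I$. So there is a unique vacuum $T$ for $R$. By uniqueness, $\e^{isQ}T\e^{-isQ}$ is a multiple of $T$, so $T$ shifts the charge by a constant. The vacuum equations are exactly \eqref{eq intertwine}, for $T_R=T$ if $T$ is odd and for $T_R=T(-1)^Q$ if $T$ is even.

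The number operator relative to the vacuum for $R$ has expectation $\|P_R-P_{R'}\|_2^2$ in the vacuum for $R'$. Hence $1-|\langle T_R,T_{R'}\rangle|^2\le\|P_R-P_{R'}\|_2^2$, which gives continuity.

Left multiplication by $Q$ equals $n_+-n_-$, where $n_+$ counts particles in $V:=0\oplus H^+$ and $n_-$ counts holes in $0\oplus H^-$. By Wick's theorem, for $s\ge0$,
\[
\|\e^{sn_+}T\|_2^2=\det\big(1+(\e^{2s}-1)P_VP_RP_V\big)\le\exp\big(\e^{2s}\|P_R-P_I\|_2^2\big).
\]
The same bound holds for $n_-$, with $1-P_R$ in place of $P_R$. This proves \eqref{eq tilt}.
\end{proof}

Choose $T_j:=T_{R_j}$ to be Borel, with $T_j(\omega)=T_0(\vartheta^j\omega)$. For $j\ge k$, put
\[
T^\delta_j:=\e^{-\delta Q}T_j,\qquad T^\delta_{j,k}:=T^\delta_{j-1}\cdots T^\delta_k .
\]
For fixed $\delta$, the operators $T_j^\delta$ are compact and uniformly bounded. They satisfy \eqref{eq intertwine} for the relations $R^\delta_j:=\{(y,\e^{-\delta}z);\ (y,z)\in R_j\}$. By Kingman's theorem, almost surely
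\[
L(\delta):=\lim_{n\to\infty}\frac1n\EE\log\|T^\delta_{n,0}\|=\lim_{n\to\infty}\frac1n\log\|T^\delta_{n,0}\|\in[-\infty,\infty).
\]

\begin{Lemma}\label{lem oseledets}
Suppose that $L(\delta)>-\infty$. Then there are $\gamma>0$, $d\ge1$ and measurable projections $\Pi_j(\omega)=\Pi_0(\vartheta^j\omega)$ of rank $d$, with range $E_j$ and kernel $F_j$, such that almost surely:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\Pi_j$ commutes with $Q$, and $T^\delta_j\Pi_j=\Pi_{j+1}T^\delta_j$;
\item[$(b)$] $\frac1n\log\|T^\delta_{n,0}\psi\|\to L(\delta)$ for all nonzero $\psi\in E_0$;
\item[$(c)$] the operators $\Theta_{k,j}:=(T^\delta_{j,k}|_{E_k})^{-1}\Pi_j$ satisfy, for all $\varepsilon>0$ and $j\ge k$,
\begin{equation}\label{eq gap}
\|\Theta_{k,j}\|\,\big\|T^\delta_{j,k}|_{F_k}\big\|\le C_\varepsilon(\omega)\,\e^{\varepsilon\min(|j|,|k|)}\,\e^{-\gamma(j-k)} .
\end{equation}
\end{enumerate}
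\end{Lemma}

\begin{proof}
Consider a bounded, measurable cocycle of compact operators on a separable Banach space, over an invertible ergodic base, with finite top exponent $L$. By \cite[Theorems~2.8 and~2.10]{GTQ}, there are $L'<L$ and a measurable equivariant splitting $E\oplus F$ with the following properties. The space $E$ has constant finite dimension, and its nonzero vectors grow at rate $L$. The closed space $F$ consists of the vectors that grow at rate at most $L'$. The projections are tempered, that is, $\log\|\Pi_j\|=o(|j|)$. This gives (b) and the second part of (a).

By the finite-dimensional Oseledets theorem, all singular values of $T^\delta_{n,0}|_{E_0}$ grow at rate $L$. So the function $\log|\det T^\delta_0|_{E_0}|$, which is bounded above, has finite Birkhoff averages and is integrable. Hence $\log^+\|(T^\delta_0|_{E_0})^{-1}\|$ is integrable. Put
\[
f_n:=\big\|(T^\delta_{n,0}|_{E_0})^{-1}\big\|\,\big\|T^\delta_{n,0}|_{F_0}\big\|,\qquad q:=\sup_{n\ge0}\,(\log f_n+2\gamma n),
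\]
where $0<2\gamma<L-L'$. By the Banach--Steinhaus theorem, $q$ is finite. By submultiplicativity, $q-q\circ\vartheta\le\log^+f_1+2\gamma$. A coboundary that is bounded above by an integrable function is integrable with mean zero. So $q(\vartheta^k\omega)=o(|k|)$ by Birkhoff's theorem. Together with temperedness, this gives \eqref{eq gap}.

The space $E$ is the only measurable equivariant complement of $F$. Indeed, any other is the graph of a map $\Phi\colon E\to F$ with $\|\Phi(\vartheta^n\omega)\|\le f_n\|\Phi(\omega)\|\to0$, and then $\Phi=0$ by recurrence. In particular, $E$ is a complex subspace. The unitary $\e^{iQ}$ commutes with each $T^\delta_j$ up to a phase. It therefore preserves $F$, and by uniqueness also $E$. Its eigenspaces are the $\cF_m$, so $\Pi_j$ commutes with $Q$.
\end{proof}

\subsection{Reduction to three propositions}

\begin{Proposition}\label{prop finite}
If the chain is of determinant class, then $L(0)>-\infty$.
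\end{Proposition}

\begin{Proposition}\label{prop charge}
If $L(0)>-\infty$, then $L$ is finite everywhere. There is a closed discrete set $\Lambda'\subset\R$ such that for each $\delta\notin\Lambda'$, the space $E_0$ almost surely lies in a single eigenspace of $Q$.
\end{Proposition}

\begin{Proposition}\label{prop green}
For each $\delta\notin\Lambda'$, there is almost surely a Green operator of rate $\delta$. It is measurable in $\omega$, and $\gamma$ in \eqref{eq green} does not depend on $\omega$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm met}]
Countably many of the intervals $(\delta-\gamma,\delta+\gamma)$ cover $\R\setminus\Lambda'$. So on one invariant set of full measure, $\cG_\delta$ exists for all $\delta\notin\Lambda'$. By uniqueness it is locally constant in $\delta$.

Let $\lambda\in\Lambda'$, and let $\cG_-$ and $\cG_+$ be the Green operators just below and above $\lambda$. They have rates arbitrarily close to $\lambda$, so
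\begin{equation}\label{eq pm}
\|1_j(\cG_+-\cG_-)1_k\|\le C_\varepsilon\,\e^{\varepsilon|k|}\,\e^{\lambda(j-k)+\varepsilon|j-k|} .
\end{equation}
Thus $\cG_+-\cG_-$ takes values in $\cK_\lambda$. Conversely, let $u\in\cK_\lambda$. Let $\rho$ be a smooth function of $x$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Apply \eqref{eq left} to $\cG_+$ and $\rho u$, and to $\cG_-$ and $(1-\rho)u$. Adding the results gives
\begin{equation}\label{eq reproduce}
u=(\cG_+-\cG_-)\,c(\dd\rho)u .
\end{equation}
So $u\mapsto c(\dd\rho)u$ embeds $\cK_\lambda$ in the fixed space of $c(\dd\rho)(\cG_+-\cG_-)$. This operator is compact on $L^2$-sections over the support of $\dd\rho$. Hence $\cK_\lambda$ is finite-dimensional. Its dimension is the rank of $\cG_+-\cG_-$, which is measurable and invariant, and so almost surely constant.

Take $\dd\rho$ supported in $W_k$, and choose $j$ with $1_ju\ne0$. Then \eqref{eq pm} and \eqref{eq reproduce} give $\|1_ku\|\ge c_\varepsilon\e^{\lambda k-2\varepsilon|k|}$ with $c_\varepsilon>0$. This proves the limit in (b).

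If $\cK_\lambda=0$, then $\cG_+=\cG_-$. This operator has rates on both sides of $\lambda$, and therefore has rate $\lambda$. We let $\Lambda$ consist of the remaining points of $\Lambda'$.
\end{proof}

\subsection{A lower bound from the density of states}

For a sequence $r=(r_j)$ with $r_j=(r_j',r_j'')\in H\oplus H$, the \emph{mismatch} at $j$ is $(\mu r)_j:=r''_{j-1}-r'_j$. Fix $n\ge2$, and put $\bR:=R_0\oplus\cdots\oplus R_{n-1}$ and $\bI:=I^{\oplus n}$. Consider the maps
\[
\mu\colon\bR\to H^{n-1},\qquad\pi\colon\bR\to H^2,\quad\pi r:=(r_0',r''_{n-1}).
\]
Let $B_1:=\mu\mu^*$, and let $B_2$ be the compression of $\pi^*\pi$ to $\ker\mu$. Then
\begin{equation}\label{eq trace}
\|B_i-1\|_1\le Cn,\qquad i=1,2 .
\end{equation}
For $B_1$, this holds because $\|P_\bR-P_\bI\|_1\le Cn$, and $B_1=1$ if $\bR$ is replaced by $\bI$. For $B_2$, write $r\in\ker\mu$ as $r_j=(u_j,u_{j+1})$. Then
\[
\langle(1-B_2)r,r\rangle=2\sum_{j=1}^{n-1}\|u_j\|^2\le2\|(1-P_\bI)r\|^2,
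\]
and $\|(1-P_\bI)P_\bR\|_2^2\le Cn$.

\begin{Lemma}\label{lem product}
If $\mu$ is onto, then $\|T_{n-1}\cdots T_0\|_2^2=\det B_1\,\det B_2$.
\end{Lemma}

This algebraic identity is proved in Appendix~\ref{app}. The next lemma turns small eigenvalues of $B_1$ and $B_2$ into spectrum of $D$ near zero.

\begin{Lemma}\label{lem quasi}
For $i=1,2$, there is a linear map $y\mapsto\psi$ from the space on which $B_i$ acts to sections on $X$ supported in $\{-1\le x\le n+1\}$, such that
\[
\|D\psi\|\le C\|B_i^{1/2}y\|,\qquad\|y\|\le C\big(\|\psi\|+\|B_i^{1/2}y\|\big).
\]
\end{Lemma}

\begin{proof}
First let $i=2$, and let $y=((u_j,u_{j+1}))_j\in\ker\mu$. Lemma~\ref{lem relation}(c) gives a solution $u$ on $\{0\le x\le n\}$. Put $\psi:=(1-\beta_0)(1-\alpha_n)u$. Then $D^+\psi=-u_0^--u_n^+$, whose norm is at most $C\|\pi y\|$. For $0<j<n$ we have $u_j=(c(\dd\alpha_j)\psi,c(\dd\beta_j)\psi)$. So $\|y\|\le C(\|\psi\|+\|\pi y\|)$.

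Now let $i=1$ and $y=(y_1,\dots,y_{n-1})$. Put $y_0=y_n=0$ and $\hat y:=((-y_j,y_{j+1}))_{j=0}^{n-1}$, so that $\mu^*y=P_\bR\hat y$. Define $\psi\in L^2(X;S^-)$ by
\[
\langle h,\psi\rangle=\sum_{j=0}^{n-1}\langle r_j(h),\hat y_j\rangle,\qquad h\in L^2(X;S^-).
\]
It has the required support. If $r=(r_j)$ is any sequence with $r_j\in R_j(h)$, then
\begin{equation}\label{eq dual}
\langle r,\hat y\rangle=\langle h,\psi\rangle+\langle r,\mu^*y\rangle .
\end{equation}
We apply this twice. First take $h=D^+u$ with $u\in C_c^\infty$, and $r_j=(u_j,u_{j+1})$ as in \eqref{eq data}. The left-hand side telescopes to zero, and $\|r\|\le C\|u\|_{L^2}$. Hence $\|D^-\psi\|\le C\|\mu^*y\|$.

Next put $w_j:=(D^{\rm c}_j)^{-1}(y_j^++y_j^-)$. Let $\zeta_j=\zeta(x-j)$, where $\zeta$ is smooth, equal to $1$ for $x\le-b/2$ and to $0$ for $x\ge b/2$. Set
\[
h:=-\sum_jc(\dd\zeta_j)w_j,\qquad v_j:=-\zeta_jw_j+(1-\zeta_{j+1})w_{j+1}.
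\]
Then $D_jv_j=\chi_jh-y_j^++y^-_{j+1}$, and $v_j$ vanishes on the supports of $\dd\beta_j$ and $\dd\alpha_{j+1}$. So $r_j:=(-y_j^+,y_{j+1}^-)$ lies in $R_j(h)$. Here $\langle r,\hat y\rangle=\|y\|^2$ and $\|h\|+\|r\|\le C\|y\|$. Now \eqref{eq dual} gives $\|y\|\le C(\|\psi\|+\|\mu^*y\|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop finite}]
Let $n_i(t)$ be the number of eigenvalues of $B_i$ in $[0,t]$, for $t<1$. Suppose that $t\le t_0$, for a small constant $t_0$. On the corresponding spectral subspace, the map of Lemma~\ref{lem quasi} is then injective, and $\|D\psi\|\le C\sqrt t\,\|\psi\|$ on its image. So each $\psi$ in the image has at least half of its squared norm in the spectral subspace of $D$ for $[-2C\sqrt t,2C\sqrt t]$. Sum over an orthonormal basis of the image, and use the support condition and stationarity. This gives
\[
\EE\,n_i(t)\le2(n+2)\,\cN\big(2C\sqrt t\big),\qquad t\le t_0 .
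\]
Also, $\int_0^1n_i(t)\,\dd t\le Cn$ by \eqref{eq trace}. Hence, by \eqref{eq det},
\[
\EE(-\log\det B_i)\le\EE\int_0^1n_i(t)\,\frac{\dd t}{t}\le2(n+2)\int_0^{t_0}\cN\big(2C\sqrt t\big)\,\frac{\dd t}t+\frac{Cn}{t_0}\le C'n .
\]
In particular, $B_1$ is almost surely invertible, so that $\mu$ is onto. Lemma~\ref{lem product} gives $\EE\log\|T^0_{n,0}\|_2\ge-C'n$. As $\|T^0_{n,0}\|_2\le\|T^0_{n-1,0}\|$, we conclude that $L(0)\ge-C'$.
\end{proof}

\subsection{Convexity and charge}\label{sec charge}

\begin{proof}[Proof of Proposition~\ref{prop charge}]
Let $T_j$ shift the charge by $\kappa_j$, and put $\Sigma_n:=\sum_{j=1}^n(\kappa_0+\dots+\kappa_{j-1})$. Then
\begin{equation}\label{eq sector}
T^\delta_{n,0}|_{\cF_m}=\e^{-\delta(nm+\Sigma_n)}\,T^0_{n,0}|_{\cF_m}.
\end{equation}
Different spaces $\cF_m$ have orthogonal images. So $\log\|T^\delta_{n,0}\|$ is a supremum of affine functions of $\delta$, and $L$ is convex. It is never $+\infty$ and is finite at $0$, so it is finite everywhere. Let $\Lambda'$ be the set of points where the slope of $L$ jumps by at least $1$. This set is closed and discrete.

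Fix $\delta$. By Lemma~\ref{lem oseledets}(a), $E_0$ is the sum of its intersections with the $\cF_m$. Suppose that, with positive probability, it contains unit vectors of charges $m<m'$. For fixed $s>0$, test $T^{\delta+s}_{n,0}$ on the first vector and $T^{\delta-s}_{n,0}$ on the second. By \eqref{eq sector} and Lemma~\ref{lem oseledets}(b),
\[
\log\|T^{\delta+s}_{n,0}\|+\log\|T^{\delta-s}_{n,0}\|\ge2nL(\delta)+sn(m'-m)+o(n),
\]
because the terms with $\Sigma_n$ cancel. Thus $L(\delta+s)+L(\delta-s)-2L(\delta)\ge s$ for all $s>0$, and $\delta\in\Lambda'$.
\end{proof}

\subsection{Two-point functions}

\begin{proof}[Proof of Proposition~\ref{prop green}]
We drop the superscript $\delta$ from $T^\delta$. The space $E_k$ has a single charge, and $\Pi_k$ commutes with $Q$. Hence $F_k$ contains all other eigenspaces of $Q$, and
\begin{equation}\label{eq key}
a(y)E_k\subset F_k,\qquad a(y)^*E_k\subset F_k,\qquad y\in H .
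\end{equation}
Fix $k\in\Z$ and $y\in H$. Define vectors $s_j\in H$ for $j\ge k$, and $t_j\in H$ for $j\le k$, by
\[
\langle s_j,w\rangle=\frac1d\Tr\big(\Theta_{k,j}\,a(w)^*\,T_{j,k}\,a(y)\big),\qquad
\langle t_j,w\rangle=\frac1d\Tr\big(\Theta_{j,k}\,a(y)\,T_{k,j}\,a(w)^*\big).
\]
These traces can be computed on $E_k$ and $E_j$, respectively. So \eqref{eq key} and \eqref{eq gap} give
\begin{equation}\label{eq decay}
\|s_j\|,\ \|t_j\|\le C_\varepsilon\,\e^{\varepsilon|k|}\,\e^{-\gamma|j-k|}\,\|y\| .
\end{equation}
The anticommutation relations give $s_k+t_k=y$. We have $\Theta_{k,j+1}T_j=\Theta_{k,j}$ for $j\ge k$, and $T_j\Theta_{j,k}=\Theta_{j+1,k}$ for $j<k$. With the second relation in \eqref{eq intertwine}, it follows that $(s_j,s_{j+1})$ and $(t_j,t_{j+1})$ are orthogonal to $(R^\delta_j)^\perp$. So they lie in $R^\delta_j$.

Multiply $s_j$ and $t_j$ by $\e^{\delta(j-k)}$, and call the results $\tilde s_j$ and $\tilde t_j$. Let $\Phi^k(y)\in\prod_jR_j$ have components $(\tilde t_j,\tilde t_{j+1})$ for $j<k$ and $-(\tilde s_j,\tilde s_{j+1})$ for $j\ge k$. Its mismatch is $y$ at $k$ and zero elsewhere.

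Let $h\in L^2_c(S^-)$. The sequence $r=(r_j(h))_{j\in\Z}$ has finite support. The sequence
\[
r-\sum_i\Phi^i\big((\mu r)_i\big)
\]
has no mismatch, and its $j$th component lies in $R_j(h)$. Lemma~\ref{lem relation}(c) turns it into a solution $\cG h$ of $D^+u=h$. The bound \eqref{eq green} follows from \eqref{eq decay}, \eqref{eq local} and Lemma~\ref{lem relation}(b).

It remains to show that $\cG D^+u=u$ for compactly supported $u$. The difference of the two sides is a solution of size $O(\e^{\delta x})$. By Lemma~\ref{lem relation}(c), it is enough to prove that a bounded sequence with $(y_j,y_{j+1})\in R^\delta_j$ for all $j$ is zero. For such a sequence, the first relation in \eqref{eq intertwine} gives $T_{j,k}a(y_k)=a(y_j)T_{j,k}$. For $i<k<j$, we have $\Pi_k=\Theta_{k,j}T_{j,k}=T_{k,i}\Theta_{i,k}$. Hence
\begin{align*}
d\,\langle y_k,w\rangle&=\Tr\big(\Pi_k\,a(y_k)a(w)^*\big)+\Tr\big(a(w)^*a(y_k)\,\Pi_k\big)\\
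&=\Tr\big(\Theta_{k,j}\,a(y_j)\,T_{j,k}\,a(w)^*\big)+\Tr\big(\Theta_{i,k}\,a(w)^*\,T_{k,i}\,a(y_i)\big).
\end{align*}
By \eqref{eq key} and \eqref{eq gap}, both terms tend to zero as $j\to\infty$ and $i\to-\infty$. So $y_k=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm met}.

\section{Proof of Theorem~\ref{thm index}}

Fix $\omega\in\Omega_0$ and $\delta\notin\Lambda$, and write $\cG=\cG_\delta$. By uniqueness, $\cG$ commutes with $G$. We construct a parametrix that may be unbounded, but whose remainders are of trace class.

\subsection{A parametrix}

The manifolds $M$ and $X$ have bounded geometry. Finite propagation speed \cite{CGT} gives the following standard facts. In them $A$ is arbitrary, $x$ and $x'$ refer to the two variables of a kernel, and all bounds also hold for derivatives.
\begin{itemize}\itemsep=0pt
\item For fixed $t>0$, the heat kernels are $O(\e^{-A|x-x'|})$.
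\item The heat operators commute with $D$ on exponentially weighted Sobolev spaces, and are bounded there, uniformly for bounded $t$.
\item For $x,x'\ge\frac14$, the heat kernels of $M$ and $X$ differ by $O(\e^{-A(x+x')})$, with a constant that tends to zero as $t\downarrow0$.
\end{itemize}
By \eqref{eq left}, we have $\cG\e^{-t\Delta_X^-}=\e^{-t\Delta_X^+}\cG=\e^{-t\Delta_X^+/2}\cG\e^{-t\Delta_X^-/2}$. So this operator has a smooth kernel, which satisfies the pointwise form of \eqref{eq green} with all derivatives.

Let $\tilde\chi$ be a smooth function of $x$, equal to $0$ for $x\le\frac14$ and to $1$ for $x\ge\frac12$. Let $\cV^\pm$ be the space of smooth sections of $S^\pm$ on $M$ all of whose derivatives are $O(\e^{(\delta-\varepsilon)x})$, for some $\varepsilon>0$. The rates of $\cG$ form an open set. So for $t>0$ the operator
\[
P:=\int_0^tD^-\e^{-s\Delta^-_M}\,\dd s+\chi\,\cG\e^{-t\Delta_X^-}\tilde\chi
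\]
maps $\cV^-$ into $\cV^+$. Using \eqref{eq left}, we find
\begin{align}
\Xi^+:=1-PD^+&=\e^{-t\Delta^+_M}-\chi\e^{-t\Delta^+_X}\tilde\chi+\chi\,\cG\e^{-t\Delta_X^-}c(\dd\tilde\chi),\label{eq plus}\\
\Xi^-:=1-D^+P&=\e^{-t\Delta^-_M}-\chi\e^{-t\Delta^-_X}\tilde\chi-c(\dd\chi)\,\cG\e^{-t\Delta_X^-}\tilde\chi .\label{eq minus}
\end{align}
In the last term on each line, one variable lies in a compact set. Hence the kernels of $\Xi^\pm$ and their derivatives are
\begin{equation}\label{eq remainder}
O\big(\e^{\delta(x-x')-\varepsilon(x+x')}\big)
\end{equation}
for some $\varepsilon>0$. So $\Xi^\pm$ extend to trace class operators on $\e^{\delta x}L^2$, with ranges in $\cV^\pm$. The traces of $g\Xi^\pm$ are the integrals of their kernels over the diagonal.

\subsection{The index as a trace}

\begin{Lemma}\label{lem trace}
The spaces $K^\pm_\delta$ are finite-dimensional, and
\[
\ind^\delta_G(D)(g)=\Tr(g\Xi^+)-\Tr(g\Xi^-).
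\]
\end{Lemma}

\begin{proof}
For $z\ne0$, let $U^\pm_z\subset\cV^\pm$ be the generalised eigenspace of $\Xi^\pm$ for $z$. It is finite-dimensional. As $g$ is unitary and commutes with $\Xi^\pm$, Lidskii's theorem gives
\[
\Tr(g\Xi^\pm)=\sum_{z\ne0}z\,\tr\big(g|_{U_z^\pm}\big).
\]
The operators $D^+$ and $P$ intertwine $\Xi^+$ and $\Xi^-$. If $z\ne1$, then $PD^+$ is invertible on $U^+_z$ and $D^+P$ is invertible on $U_z^-$. So these two representations of $G$ are isomorphic. The difference of the traces is therefore the equivariant index of
\begin{equation}\label{eq finite}
D^+\colon U_1^+\to U_1^- .
\end{equation}

Let $u\in K^+_\delta$. Then $c(\dd\tilde\chi)u=D^+(\tilde\chi u)$, so the last two terms in \eqref{eq plus} cancel on $u$, by \eqref{eq left}. Thus $\Xi^+u=u$, and the kernel of \eqref{eq finite} is $K^+_\delta$.

The formal adjoints $(\Xi^\pm)^*$ act on $\e^{-\delta x}L^2$. Let $V^\pm$ be their generalised eigenspaces for the eigenvalue $1$. The $L^2$-pairing of $U_1^\pm$ with $V^\pm$ is perfect. By \eqref{eq remainder} we may integrate by parts, and the adjoint of \eqref{eq finite} is $D^-\colon V^-\to V^+$. If $v\in K^-_\delta$, then $\langle D^+Ph,v\rangle=0$ for all $h\in C_c^\infty$, so that $(\Xi^-)^*v=v$. Hence the kernel of this adjoint is $K^-_\delta$.
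\end{proof}

\subsection{Small and large times}

\begin{proof}[Proof of Theorem~\ref{thm index}]
The last term of \eqref{eq plus} does not contribute to $\Tr(g\Xi^+)$, because $\chi$ and $\dd\tilde\chi$ have disjoint $G$-invariant supports. Let $k_t^M$ and $k^X_t$ be the pointwise supertraces of the kernels of $g\e^{-tD^2}$ on $M$ and $X$. By Lemma~\ref{lem trace}, for all $t>0$,
\[
\ind^\delta_G(D)(g)=\int_M(1-\chi)k^M_t+\int_M\chi\big(k^M_t-k^X_t\big)+\Tr\big(g\,c(\dd\chi)\,\cG\e^{-t\Delta^-_X}\big).
\]
As $t\downarrow0$, the second term tends to zero. The first tends to $\int_{M^g}(1-\chi)\AS_g(D)$, by the local equivariant index theorem \cite[Chapter~6]{BGV}. So the third term converges too, and (b) follows.

By (b), the number $\dim K^+_\delta-\dim K^-_\delta$ is constant on each component of $\R\setminus\Lambda$. The space $K^+_\delta$ increases with $\delta$, and $K^-_\delta$ decreases. So both are constant, which proves (a).

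For (c), let $\cG_\pm$ be the Green operators on the two sides of $\lambda$. Their difference takes values in $\cK_\lambda$, where the heat operator is the identity. So the trace in \eqref{eq eta} changes by $\Tr(g\,c(\dd\chi)(\cG_+-\cG_-))$. This equals $\tr(g|_{\cK_\lambda})$ by \eqref{eq reproduce}.

For (d), let $\delta=0$ and $f(s):=\Tr(g\,c(\dd\chi)\cG\e^{-s\Delta_X^-})$. By \eqref{eq left},
\[
f'(s)=-\Tr\big(g\,c(\dd\chi)D^-\e^{-s\Delta^-_X}\big).
\]
It remains to show that $f(s)\to0$ as $s\to\infty$. Let $\rho$ be a compactly supported function of $x$ that equals $1$ on the support of $\dd\chi$. For $s>2$,
\[
f(s)=\Tr\Big(\big[g\,c(\dd\chi)\cG\e^{-\Delta^-_X}\big]\ \e^{-(s-2)\Delta^-_X}\ \big[\e^{-\Delta^-_X}\rho\big]\Big).
\]
Both operators in brackets are Hilbert--Schmidt on $L^2$, the first by \eqref{eq green}. Condition \eqref{eq det} implies $\cN(0)=0$, so we may assume that $\Delta_X^-$ has no $L^2$-kernel for $\omega\in\Omega_0$. The middle factor then tends strongly to zero, and $f(s)\to0$.
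\end{proof}

\section{Cylinders, cusps and random ends}

\subsection{Analytic families}\label{sec generic}

\begin{proof}[Proof of Proposition~\ref{prop generic}]
The bounded, measurable, shift-covariant families of operators on $L^2(X_\omega;S)$ form a von Neumann algebra with the semifinite trace $\tau(B)=\EE\Tr(1_0B1_0)$, see \cite{Connes}. For $t\in[0,1]$, the operators $1+D_t^2\colon H^{k+2}\to H^k$, $0\le k\le2p$, have uniformly bounded inverses. The same is then true on a connected complex neighbourhood $U$ of $[0,1]$.

Put $A_t:=(1+D_t^2)^{-p}$. Then $\tau(A_0)<\infty$, and $A_t$ is the product of $A_0$ and the bounded holomorphic function $(1+D_0^2)^pA_t$. So $A_t$ is holomorphic on $U$, in both the operator norm and the $\tau$-trace norm. For such families, Brown \cite[Theorem~3.3]{Brown} proved that $\ell(t):=\tau(\log|1-A_t|)$ is subharmonic or identically $-\infty$.

For $t\in[0,1]$, we have
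\[
\ell(t)=\int_{[0,\infty)}\log\big(1-(1+\lambda^2)^{-p}\big)\,\dd\cN_t(\lambda),
\]
where $\cN_t$ is the integrated density of states of $D_t$. This is finite exactly when $D_t$ is of determinant class. Since $\ell(0)$ is finite, the set $\{\ell=-\infty\}$ is polar. Polar sets have Hausdorff dimension zero.
\end{proof}

\subsection{Cylinders and cusps}

Suppose that $X=N\times\R$ and $D^+=c(\dd x)(\partial_x-A)$, for a Dirac operator $A$ on $N$. Then $\Lambda=\spec(A)$ and $\cK_\lambda\cong\ker(A-\lambda)$. If $A$ is invertible, \eqref{eq heat} becomes
\[
\eta^0_g(X,\chi)=\frac1{\sqrt\pi}\int_0^\infty\Tr\big(gA\e^{-sA^2}\big)\,\frac{\dd s}{\sqrt s}.
\]
So \eqref{eq index} reduces to the theorem of \cite{APS,Donnelly}.

The cusps of \cite{HW} are conformal deformations of cylinders. Any ergodic end can be deformed in the same way. Multiply the metric of $M$ by $\e^{2\varphi}$, for a smooth $G$-invariant function $\varphi$. The resulting Dirac operator is $D_\varphi=\e^{-(p+1)\varphi/2}D\,\e^{(p-1)\varphi/2}$, see \cite[Appendix~A]{HW}.

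\begin{Corollary}
In the setting of Theorem~$\ref{thm index}$, suppose that
\[
\limsup_{x\to\infty}|\varphi|/x<2\dist(0,\Lambda).
\]
Then the $L^2$-kernel of $D_\varphi$ is finite-dimensional, and its equivariant index is the right-hand side of \eqref{eq intro}.
\end{Corollary}

\begin{proof}
The $L^2$-kernel of $D_\varphi$ is isomorphic to the space of $u$ with $Du=0$ and $\int_M|u|^2\e^\varphi<\infty$. For some $0<\delta<\dist(0,\Lambda)$, the two graded parts of this space lie between $K^\pm_{-\delta}$ and $K^\pm_\delta$. By Theorem~\ref{thm index}(a), they equal $K^\pm_0$.
\end{proof}

For a cylinder, the condition on $\varphi$ includes the weakly admissible cusps of \cite{HW}.

\subsection{Two random ends}

\begin{Example}\label{ex flux}
Let $N=\R/2\pi\Z$, with coordinate $\theta$. Let $\xi_j$ be independent and uniformly distributed on $\{0,2\}$. Let $f\in C_c^\infty(0,1)$ have integral $1$. Consider the twisted Dirac operator
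\[
D^+=\partial_x+i\partial_\theta-t\sum_j\xi_jf(x-j)
\]
on $N\times\R$. By Proposition~\ref{prop generic}, it is of determinant class for almost all $t\in(\frac12,1)$. Solving for each Fourier mode and using the law of large numbers gives $\Lambda=\Z+t$. So $0\notin\Lambda$, and \eqref{eq intro} holds.

But $D^+$ is not Fredholm on $\e^{\delta x}L^2(M)$ for any $\delta$. Indeed, choose $k\in\Z$ with $\delta-k\in[0,2t]$. Almost surely, there are arbitrarily long intervals far out in the end on which the partial sums of $k+t\xi_j-\delta$ stay in $[-2,2]$. Cutting off the solution in the $k$th mode on these intervals gives a Weyl sequence.
\end{Example}

\begin{Example}\label{ex K3}
Let $W^\pm$ be a $K3$ surface with either orientation, with two balls removed. Choose any metrics that are products with the round $S^3$ near the boundary. The $\hat A$-form vanishes on conformally flat caps, so $\int_{W^\pm}\hat A=\pm2$. Choose the blocks $W_j$ independently and uniformly from $\{W^+,W^-\}$. Let $D$ be the spin Dirac operator, and obtain $M$ by capping off $\{x\ge0\}$ with a ball.

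Suppose that some number $\ind(M)$ satisfied \eqref{eq index} with $g=e$, for all translates $\chi(\,\cdot-n)$, $n\ge0$, with $\eta$-terms $\eta(\vartheta^n\omega)$ given by a measurable function $\eta$ on $\Omega$. Take $\dd\chi$ supported in a product collar. Then
\[
\eta(\vartheta^n\omega)-\eta(\omega)=2\int_X\big(\chi-\chi(\,\cdot-n)\big)\hat A
\]
is four times a simple random walk at time $n$. The distributions of the left-hand side are tight, and those of the random walk are not. So no such index formula exists.

It follows from Theorem~\ref{thm index} that $\int_0^1\cN(\lambda)\,\dd\lambda/\lambda=\infty$ for every choice of the two metrics. Thus random topology alone can force the density of states of a Dirac operator to be very singular at zero, even though the mean index per block vanishes.
\end{Example}

\appendix

\section{Products of transfer operators}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem product}]
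First suppose that $H$ is finite-dimensional. Then $\cF\cong\ext H$, with $a(y)=y\wedge{}$. Let $[\psi]$ be the coefficient of a fixed unit volume element in $\psi\in\ext H$. Identify $\sum_i\phi_i\otimes\psi_i\in\ext H\otimes\ext H=\ext(H\oplus H)$ with the operator
\[
\psi\mapsto\sum_i[\psi\wedge\phi_i]\,\psi_i .
\]
This is an isometry for the Hilbert--Schmidt norm.

Let $\xi_j$ be a unit volume element of $R_j$, and let $T$ be the corresponding operator. The element $\xi_j$ is killed by exterior multiplication by $R_j$ and by contraction with $R_j^\perp$. Separating bidegrees, these two conditions read
\[
a(z)T=-(-1)^{\dim H}\,Ta(y),\qquad a(w')^*T=(-1)^{\dim H}\,Ta(w)^* .
\]
So, up to a phase, $T_j$ equals $T$ or $T(-1)^Q$.

Composing these operators amounts to multiplying the two copies of $\ext H$ at each interior junction, and taking the top coefficient. Each factor shifts the degree by a constant, so the degree of the input determines all other degrees. Signs that depend only on degrees therefore do not affect the Hilbert--Schmidt norm of the product. In particular, at each junction we may replace the sum map $H\oplus H\to H$ by the difference map. Hence $\|T_{n-1}\cdots T_0\|_2$ is the norm of the component of
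\[
\ext(\mu\oplus\pi)\,(\xi_0\wedge\cdots\wedge\xi_{n-1})
\]
in $\ext^{\rm top}(H^{n-1})\otimes\ext(H^2)$.

Now $\xi_0\wedge\cdots\wedge\xi_{n-1}$ is a unit volume element of $\bR$. Write it as $\xi'\wedge\xi''$, for unit volume elements $\xi'$ of $(\ker\mu)^\perp$ and $\xi''$ of $\ker\mu$. As $\mu$ is onto, the component in question is $(\ext\mu)\xi'\otimes(\ext\pi)\xi''$. Its squared norm is $\det B_1\det B_2$.

In general, choose increasing finite-dimensional subspaces $V=V^+\oplus V^-$, with $V^\pm\subset H^\pm$, whose union is dense in $H$. Let $R_j^V$ be the spectral subspace for $(\frac12,\infty)$ of
\[
P_I+P_{V\oplus V}\,(P_{R_j}-P_I)\,P_{V\oplus V}.
\]
These operators converge to $P_{R_j}$ in trace norm. By holomorphic functional calculus, so do the projections onto $R^V_j$.

The space $R_j^V$ is the direct sum of a relation in $V\oplus V$ and of $I\cap(V\oplus V)^\perp$. Its transfer operator is that of the finite-dimensional relation on the Fock space of $V$, extended by zero. The second summand contributes a factor $1$ to both determinants. So the formula holds for the $R_j^V$, once $V$ is large enough for $\mu$ to be onto.

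By Lemma~\ref{lem transfer}, the left-hand sides converge. Since $B_1$ is invertible, the projections $P_{\ker\mu}=P_\bR-\mu^*B_1^{-1}\mu$ converge in trace norm. Hence both determinants converge as well.
\end{proof}

\end{document}
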